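\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Macdonald structure constants for negative parameters]
{Macdonald structure constants, Hall-Littlewood positivity for negative $t$ and colored bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer in the negative Matveev's question of whether the structure constants of Macdonald functions are non-negative for $-1<q,t\le 0$. For every $q$, some of them are negative when $t$ is close to $-1$. Using a two-colored vertex model, we prove that all Hall-Littlewood structure constants nevertheless remain non-negative down to $t=(1-\sqrt5)/2$, and slightly beyond.
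\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positivity of structure constants}
This paper proves theorem \ref{Main}, which describes what happens to the Littlewood-Richardson rule under a deformation with negative parameters. Let $\Lambda$ be the algebra of symmetric functions over $\mathbb R$. For $-1<q,t<1$ it has the basis of \emph{Macdonald functions} $P_\la=P_\la(x;q,t)$. We use the notation of \cite{Mac} throughout. Define the \emph{structure constants} by
\[
P_\la P_\mu=\sum_\nu c^\nu_{\la,\mu}(q,t)\,P_\nu .
\]
For $q=t$ they are the Littlewood-Richardson coefficients $c^\nu_{\la,\mu}\in\mathbb Z_{\ge0}$. For $q=0$ the $P_\la$ are the Hall-Littlewood functions, and $c^\nu_{\la,\mu}(0,t)$ is a polynomial in $t$ with coefficients of both signs. The following is well known.

\begin{proposition}[\cite{Mal}, \cite{Ram}, \cite{Sch}]\label{Known}
For $0\le t<1$ all $c^\nu_{\la,\mu}(0,t)$ are non-negative.
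\end{proposition}

At $q=0$, $t=-1$ the functions indexed by strict partitions are Schur's $P$-functions, whose structure constants are again non-negative \cite{Ste}.

\subsection{The question}
In his proof of the Kerov conjecture, Matveev \cite[Sec.~1.2]{M19} reported experiments suggesting that all $c^\nu_{\la,\mu}(q,t)$ are non-negative on both of the squares
\[
0\le q,t<1\qquad\text{and}\qquad -1<q,t\le0,
\]
and he left this as an open question. He also observed that non-negativity does not hold on all of $(-1,1)^2$.

The first square is related to Stanley's conjecture on Jack functions \cite{Sta}; see \cite{Mic} for recent work. Our subject is the second square, where the usual sources of positivity are unavailable. The proofs of proposition \ref{Known} produce sums of terms $t^a(1-t)^b$, which have both signs when $t<0$. Yip's two-parameter formula \cite{Yip} also has terms of both signs.

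\subsection{The $t$-boson model}
Let $q=0$, and let $V$ be the real vector space spanned by all partitions. We view a partition $\rho$ as a system of particles, with $m_j(\rho)=\rho'_j-\rho'_{j+1}$ of them at site $j\ge1$.

\begin{definition}
The representation $\Theta:\Lambda\to \operatorname{End}(V)$ is given by $\Theta(P_\la)\,\nu=\sum_\mu c^\nu_{\la,\mu}(0,t)\,\mu$.
\end{definition}

By the Pieri rule, $\Theta(e_k)$ makes $k$ particles jump one site to the left. If $a_j$ of them leave site $j$, the weight is $\prod_j\binom{m_j}{a_j}_t$. These operators are the coefficients of the $t$-boson transfer matrix. So we need to know when $\Theta(P_\la)$, a signed polynomial in commuting transfer operators, has non-negative matrix elements.

In \cite{M23} Matveev solved a problem of this form for the stochastic six-vertex model with $0\le t<1$. He passed to a space with one more color and factored $\Theta(P_\la)$ into local transfer operators, one for each column of $\la$. We give a factorization of the same shape for bosons and follow the resulting local weights to negative $t$.

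\subsection{Statement of the main result}
Put $\delta_n=(n,n-1,\dots,1)$. Let $\tau=0.618\ldots$ and $\xi=0.754\ldots$ be the positive solutions of $\tau^2+\tau=1$ and $\xi^3+\xi^2=1$.

\begin{theorem}\label{Main}\leavevmode
\begin{enumerate}
\item For every $q\in(-1,1)$ there is a $k$ such that
$c^{\delta_{2k}}_{(2^k),\,\delta_{2k-1}}(q,t)<0$
for all $t>-1$ sufficiently close to $-1$.

\smallskip
\item We have
\[
c^{(6,5,4,3,2,1)}_{(3,3,3),\,(4,4,2,2)}(0,t)=(1-t)(2-t)(1-t^2+t^3),
\]
which is negative for $-1<t<-\xi$.

\smallskip
\item There is an absolute constant $\varepsilon>0$ such that $c^\nu_{\la,\mu}(0,t)\ge0$ for all $-\tau-\varepsilon<t<1$ and all partitions $\la,\mu,\nu$. In this range $c^\nu_{\la,\mu}(0,t)>0$ if and only if $c^\nu_{\la,\mu}>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Whittaker}
The structure constants $c^\nu_{\la,\mu}(q,0)$ of the $q$-Whittaker functions are all non-negative for $-\tau-\varepsilon<q<1$. This fails for $-1<q<-\xi$.
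\end{corollary}

\begin{proof}[Proof of corollary \ref{Whittaker}]
The automorphism $\omega_{q,t}$ of \cite[VI.5]{Mac} sends $P_\la(q,t)$ to a positive multiple of $P_{\la'}(t,q)$. Hence $c^\nu_{\la,\mu}(q,t)$ and $c^{\nu'}_{\la',\mu'}(t,q)$ have the same sign.
\end{proof}

Part (1) settles the question for the second square: non-negativity fails for every fixed value of $q$. Part (3) extends proposition \ref{Known} to an interval of negative $t$ that does not depend on the partitions. We do not determine the exact endpoint of this interval, and we prove nothing new about the first square.

\subsection{Paper outline}
Section \ref{Hall} derives a consequence for the roots of Hall polynomials. Section \ref{Stair} recalls the Pieri rule and proves part (1). Section \ref{Extended} introduces the two-colored model and computes the example of part (2). Section \ref{Proof} proves that this model gives $\Theta(P_\la)$, and then proves part (3).

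\section{Hall polynomials}\label{Hall}
Let $\mathfrak o$ be a discrete valuation ring with uniformizer $\varpi$ and residue field $\mathbb F_p$. A finite $\mathfrak o$-module has \emph{type} $\nu$ if it is isomorphic to $\bigoplus_i\mathfrak o/\varpi^{\nu_i}$. Fix a module $M$ of type $\nu$. The \emph{Hall polynomial} $g^\nu_{\mu,\la}(p)$ counts the submodules $N\subset M$ of type $\la$ with $M/N$ of type $\mu$. By \cite[III.3]{Mac},
\begin{equation}\label{HallHL}
g^\nu_{\mu,\la}(p)=p^{\,n(\nu)-n(\la)-n(\mu)}\,c^\nu_{\la,\mu}(0,1/p),
\qquad\text{where } n(\la)=\sum_j\binom{\la'_j}{2}.
\end{equation}
This polynomial is nonzero if and only if $c^\nu_{\la,\mu}>0$, see \cite[II.4]{Mac}.

\begin{corollary}\label{Roots}
All real roots of a nonzero Hall polynomial lie in the interval $\left(-\frac{1+\sqrt5}{2},\,1\right]$. The number $-1/\xi=-1.324\ldots$ is such a root.
\end{corollary}

\begin{proof}[Proof of corollary \ref{Roots}]
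If a real number $p$ lies outside this interval, then $-\tau\le 1/p<1$. So \eqref{HallHL} is nonzero by part (3) of theorem \ref{Main}. The second claim follows from part (2).
\end{proof}

We do not know whether a nonzero Hall polynomial can have a real root smaller than $-1/\xi$.

\section{The Pieri rule and staircases}\label{Stair}

\subsection{Two formulas}
The Pieri rule \cite[VI.6]{Mac} states that $e_aP_\mu=\sum\psi'_{\kappa/\mu}P_\kappa$, summed over vertical strips $\kappa/\mu$ of size $a$. Here
\begin{equation}\label{Pieri}
\psi'_{\kappa/\mu}=\prod_{\substack{i<j\\ \kappa_i=\mu_i,\ \kappa_j=\mu_j+1}}
\frac{(1-q^{\mu_i-\mu_j}t^{j-i-1})(1-q^{\kappa_i-\kappa_j}t^{j-i+1})}
{(1-q^{\mu_i-\mu_j}t^{j-i})(1-q^{\kappa_i-\kappa_j}t^{j-i})}.
\end{equation}
We also need the two-row formula of Jing and J\'ozefiak \cite{JJ}. For two equal rows, and after applying the duality $\omega$, it reads
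\begin{equation}\label{TwoColumns}
P_{(2^k)}=e_k^2+\sum_{r=1}^k C_r\,e_{k+r}e_{k-r},\qquad
C_r=(1+t^r)\prod_{i=0}^{r-1}\frac{q-t^i}{1-qt^{i+1}}.
\end{equation}

\subsection{Adding a box to every row of a staircase}
Let $F_{n,a}$ be the coefficient of $P_{\delta_n}$ in $e_{n-a}e_aP_{\delta_{n-1}}$. The factor $e_a$ adds boxes in the rows of an arbitrary $a$-element set $S\subset\{1,\dots,n\}$, and then $e_{n-a}$ adds boxes in the remaining rows. So \eqref{Pieri} gives
\begin{equation}\label{Fna}
F_{n,a}=\sum_{|S|=a}\ \prod_{\substack{i<j\le n\\ i\notin S,\ j\in S}}f_-(j-i)
\prod_{\substack{i<j\le n\\ i\in S,\ j\notin S}}f_+(j-i),
\end{equation}
where
\[
f_-(d)=\frac{(1-q^dt^{d-1})(1-q^{d-1}t^{d+1})}{(1-q^dt^d)(1-q^{d-1}t^d)},\qquad
f_+(d)=\frac{(1-q^{d+1}t^{d-1})(1-q^{d}t^{d+1})}{(1-q^{d+1}t^d)(1-q^{d}t^d)}.
\]
For example, at $q=0$ we have $f_-(1)=1+t$, and all the other factors equal $1$. Taking $k=2$ in \eqref{TwoColumns} we get
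\begin{equation}\label{Small}
c^{(4,3,2,1)}_{(2,2),\,(3,2,1)}(0,t)=(6+6t+t^2)-(1+t)(4+3t)+t(1+t^2)=2-2t^2+t^3.
\end{equation}
This equals $-1$ at $t=-1$, so it is already a counterexample. To treat every $q$ we let $k$ grow.

\begin{proof}[Proof of part (1) of theorem \ref{Main}]
Fix $q$. No denominator in \eqref{TwoColumns} or \eqref{Fna} vanishes at $t=-1$. Hence the limit
\[
c_k:=\lim_{t\to-1}c^{\delta_{2k}}_{(2^k),\,\delta_{2k-1}}(q,t)
\]
exists and can be found by substitution. It suffices to show that $c_k<0$ for some $k$. Put $u=-q$, $\ii=\sqrt{-1}$ and
\[
\eta_d=\frac{1-u^d}{1+u^d},\qquad
\beta_m=\frac1{\eta_1\cdots\eta_m}=\frac{(-u;u)_m}{(u;u)_m}.
\]

At $t=-1$ we have $f_-(1)=0$, so only $S=\{1,\dots,a\}$ contributes to \eqref{Fna}. Also $f_+(d)=\eta_{d+1}/\eta_d$. The product telescopes:
\[
F_{n,a}=\prod_{i=1}^a\frac{\eta_{n+1-i}}{\eta_{a+1-i}}=\frac{\beta_a\beta_{n-a}}{\beta_n}.
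\]
At $t=-1$ any two consecutive factors of the product in \eqref{TwoColumns} multiply to $-1$, so $C_r=\ii^r+\ii^{-r}$. Therefore
\[
c_k=\frac1{\beta_{2k}}\sum_{r=-k}^k\ii^r\beta_{k+r}\beta_{k-r}
=\frac{\ii^{-k}}{\beta_{2k}}\,[z^{2k}]\,G(z)G(\ii z),
\]
where, by the $q$-binomial theorem,
\[
G(z):=\sum_{m\ge0}\beta_mz^m=\frac1{1-z}\prod_{j\ge1}\frac{1+u^jz}{1-u^jz}.
\]

Let $\beta_\infty=\lim_m\beta_m>0$. The function
\[
G(z)G(\ii z)-\frac{\beta_\infty G(\ii)}{1-z}-\frac{\beta_\infty G(-\ii)}{1-\ii z}
\]
is holomorphic in a disk of radius greater than $1$, so its Taylor coefficients tend to $0$. Consequently
\[
c_k=2\operatorname{Re}\left(\ii^{-k}G(\ii)\right)+o(1)\qquad\text{as }k\to\infty.
\]
Since $u$ is real, $|G(\ii)|=1/\sqrt2$. For some residue of $k$ modulo $4$, the argument of $\ii^{-k}G(\ii)$ is within $\pi/4$ of $\pi$. Thus $\liminf_k c_k\le-1$.
\end{proof}

\section{Searching for a factorization of $\Theta(P_\la)$}\label{Extended}

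\subsection{Towards proving part (3)}
From now on $q=0$. The range of $t$ in part (3) must not depend on the partitions, so continuity at $t=0$ is not enough. Our plan is the following.
\begin{enumerate}
\item Write $c^\nu_{\la,\mu}(0,t)$ as a sum of products of local weights, each equal to $1$ at $t=0$.
\item Check that for $-2/3\le t<0$ only one type of vertex can have negative weight.
\item Compensate for vertices of this type by a local move.
\end{enumerate}
The first step resembles the factorization in \cite{M23}. We insert the columns of $\la$ from the shortest to the longest, and we use an extra color to remember which particles have just jumped.

\subsection{A second color}
Let $W_k$ be spanned by the pairs $(\rho,b)$, where $\rho$ is a partition and $b=(b_0,b_1,\dots)$ is a sequence of non-negative integers with sum $k$ and with $b_j\le m_j(\rho)$ for $j\ge1$. We think of $b_j$ as the number of colored particles at site $j$. Let $\iota:V\to W_0$ be the obvious identification, and let $\pi:W_k\to V$ forget $b$.

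A \emph{vertex} is a tuple of non-negative integers $(b,\bar b,s,a,\bar a,s')$ satisfying
\begin{equation}\label{Conservation}
a-b=\bar b-\bar a=s'-s.
\end{equation}
It describes a site with $b$ colored and $\bar b$ uncolored particles, from which $a$ particles jump while $\bar a$ stay. The labels $s$ and $s'$ are carried by the horizontal edges on its left and right. Write $(t)_n=(1-t)\cdots(1-t^n)$ and put
\[
d=|a-b|,\qquad x=\min(a,b),\qquad y=\min(\bar a,\bar b),\qquad z=\min(s,s').
\]
The weight of the vertex is
\begin{equation}\label{Weight}
w=(t)_b(t)_{\bar b}(t)_s\sum_{r=0}^{\min(x,y,z)}T_r,\qquad
T_r=\frac{t^{r(r+d)}}{(t)_r(t)_{r+d}(t)_{x-r}(t)_{y-r}(t)_{z-r}}.
\end{equation}
We call $(1,1,1,1,1,1)$ the \emph{singular} vertex. Its weight is $1+t-t^2$.

\begin{definition}\label{DefH}
The operator $H_{k,k'}:W_k\to W_{k'}$ annihilates $(\rho,b)$ if $b_0>0$. If $b_0=0$, then
\[
H_{k,k'}(\rho,b)=\sum_{a}\ \prod_{j\ge1}w(b_j,\bar b_j,s_j,a_j,\bar a_j,s_{j+1})\cdot\bigl(\sigma,(a_1,a_2,\dots)\bigr).
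\]
Here
\[
\bar b_j=m_j(\rho)-b_j,\quad \bar a_j=m_j(\rho)-a_j,\quad s_j=\sum_{1\le i<j}(a_i-b_i),\quad \sigma'_j=\rho'_j-a_j,
\]
and the sum runs over the sequences $a=(a_1,a_2,\dots)$ with sum $k'$ for which all these labels are non-negative.
\end{definition}

Thus the $a_j$ particles leaving site $j$ become the colored particles at site $j-1$. Empty sites have weight $1$, so the product is finite.

\begin{theorem}\label{Factorization}
For a partition $\la$ with $\la_1=\ell$ we have
\begin{equation}\label{Product}
\Theta(P_\la)=\pi\circ H_{\la'_2,\la'_1}\circ\cdots\circ H_{\la'_\ell,\la'_{\ell-1}}\circ H_{0,\la'_\ell}\circ\iota .
\end{equation}
\end{theorem}

A \emph{configuration} is a choice of the sequences $a$ in the $\ell$ steps of \eqref{Product} that leads from $\nu$ to $\mu$. Its weight $\wt(\omega)$ is the product of its vertex weights. Theorem \ref{Factorization} says that
\begin{equation}\label{Sum}
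c^\nu_{\la,\mu}(0,t)=\sum_\omega\wt(\omega).
\end{equation}
All weights equal $1$ at $t=0$, so there are exactly $c^\nu_{\la,\mu}$ configurations.

\begin{remark}
The shape of \eqref{Product} is taken from \cite{M23}. We do not claim that the sum \eqref{Sum} is new. It groups submodules by their Littlewood-Richardson sequences, as in Klein \cite{Kle} and Macdonald \cite[II.4]{Mac}, and Zinn-Justin \cite{ZJ} has given a formula with local weights in terms of honeycombs. We include a proof because we need the exact weights \eqref{Weight}.
\end{remark}

\subsection{An example}
\begin{proof}[Proof of part (2) of theorem \ref{Main}]
The skew shape $654321/4422$ consists of three disconnected copies of $(2,1)$. So the Littlewood-Richardson coefficient is the multiplicity of $s_{333}$ in $s_{21}^3$, which is $2$. The two configurations are
\begin{gather*}
654321\to543321\to443211\to4422,\\
654321\to544221\to443211\to4422.
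\end{gather*}
Their vertices of weight other than $1$ are the following.
\[
\begin{array}{c|c|c|c|c}
\text{configuration}&\text{step}&\text{site}&(b,\bar b,s,a,\bar a,s')&w\\ \hline
\text{first}&2&3&(1,1,1,1,1,1)&1+t-t^2\\
\text{first}&2&4&(1,0,1,0,1,0)&1-t\\
\text{first}&3&2&(1,0,1,0,1,0)&1-t\\
\text{both}&3&4&(1,1,1,0,2,0)&1-t
\end{array}
\]
Hence \eqref{Sum} equals
\[
(1-t)^3(1+t-t^2)+(1-t)=(1-t)(2-t)(1-t^2+t^3).
\]
The last factor is increasing for $t<0$ and vanishes at $t=-\xi$.
\end{proof}

For the triple in \eqref{Small}, the same method gives $(1-t)(1+t-t^2)+1$. This agrees with the Pieri computation.

\section{Proof of the main result}\label{Proof}
It remains to prove theorem \ref{Factorization} and part (3) of theorem \ref{Main}.

\subsection{The factorization}
\begin{proof}[Proof of theorem \ref{Factorization}]
Both sides are rational in $t$, so we may take $t=1/p$ and use \eqref{HallHL}.

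Suppose a module $X$ has type $\gamma$ and a submodule $Y$ satisfies $\varpi Y=0$. Since $\varpi^j(X/Y)\cong\varpi^jX/(Y\cap\varpi^jX)$, the type $\rho$ of $X/Y$ is given by
\begin{equation}\label{Cotype}
\gamma'_j-\rho'_j=\dim\,(Y\cap\varpi^{j-1}X)/(Y\cap\varpi^jX).
\end{equation}

Let $M$ have type $\nu$. To a submodule $L\subset M$ we attach the pair $(\rho,b)$, where $\rho$ is the type of $M/L$, $\gamma$ is the type of $M/\varpi L$, and $b_j=\gamma'_{j+1}-\rho'_{j+1}$. Fix a sequence $a$ with sum $k'$ and $0\le a_j\le m_j(\rho)$, and use the notation of definition \ref{DefH}. We claim that the number of submodules $L'$ with $\varpi L'=L$ and $M/L'$ of type $\sigma$ equals
\begin{equation}\label{Claim}
p^{\,n(\rho)-n(\sigma)-\binom{k'}2}\cdot
\Bigl(\text{coefficient of $(\sigma,(a_1,a_2,\dots))$ in $H_{k,k'}(\rho,b)$}\Bigr).
\end{equation}
Note that $(\sigma,(a_1,a_2,\dots))$ is the pair attached to such an $L'$.

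The claim implies the theorem. Indeed, a submodule $N$ of type $\la$ is the same as a chain $0=\varpi^\ell N\subset\cdots\subset\varpi N\subset N$ whose quotients have dimensions $\la'_\ell,\dots,\la'_1$. The exponents in \eqref{Claim} along this chain add up to $n(\nu)-n(\mu)-n(\la)$.

To prove the claim, divide by $\varpi L$ and so assume $\varpi L=0$. Let $S$ be the kernel of $\varpi$ on $M/L$, and put
\[
S_j=S\cap\varpi^{j-1}(M/L),\qquad L_j=L\cap\varpi^jM.
\]
Then $\dim S_j/S_{j+1}=m_j(\rho)$, and $\dim L_j/L_{j+1}=b_j$ by \eqref{Cotype}. Multiplication by $\varpi$ defines a linear map $\theta:S\to L$ with $\theta(S_j)=L_j$ for $j\ge1$. By \eqref{Cotype} again, we must count the subspaces $U=L'/L\subset S$ such that
\[
\theta(U)=L\qquad\text{and}\qquad \dim\,(U\cap S_j)/(U\cap S_{j+1})=a_j\quad\text{for all }j\ge1.
\]
If $b_0>0$, then $\theta$ is not onto and there are none. So assume $b_0=0$.

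We choose the images $U_j$ of $U$ in $S/S_{j+1}$ for $j=1,2,\dots$ in turn. Each $U_j$ must map onto $L/L_{j+1}$, which forces $s_{j+1}\ge0$. Suppose $U_{j-1}$ has been chosen. Let $K$ be the kernel of the surjection $U_{j-1}\to L/L_j$, so that $\dim K=s_j$. A choice of $U_j$ consists of
\begin{itemize}
\item a subspace $A\subset S_j/S_{j+1}$ of dimension $a_j$;
\item a linear lift of $U_{j-1}$ to $(S/S_{j+1})/A$.
\end{itemize}
For each $A$ the lifts form an affine space over $\Hom(U_{j-1},(S_j/S_{j+1})/A)$, so there are $p^{\bar a_j(a_1+\cdots+a_{j-1})}$ of them.

Let $D=(L_j/L_{j+1})/\theta(A)$ and $r=\dim D$. A lift followed by $\theta$ induces a map $K\to D$, and $U_j$ maps onto $L/L_{j+1}$ exactly when this map is onto. Since $(S_j/S_{j+1})/A\to D$ is onto, every element of $\Hom(K,D)$ comes from the same number of lifts. So the proportion of suitable lifts is $(t)_{s_j}/(t)_{s_j-r}$ if $r\le s_j$, and $0$ otherwise.

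Drop the index $j$. To count the subspaces $A$ with a given $r$, choose $\theta(A)$, then the intersection of $A$ with the $\bar b$-dimensional kernel of $S_j/S_{j+1}\to L_j/L_{j+1}$, and then a lift. Their number is
\[
\binom br_p\binom{\bar b}{r+a-b}_p\,p^{(b-r)(\bar a-r)}
=p^{a\bar a}\,t^{r(r+a-b)}\binom br_t\binom{\bar b}{r+a-b}_t .
\]
Therefore the number of choices of $U_j$ is $p^{\bar a_j(a_1+\cdots+a_j)}$ times
\[
(t)_b(t)_{\bar b}(t)_s\sum_r
\frac{t^{r(r+a-b)}}{(t)_r(t)_{r+a-b}(t)_{b-r}(t)_{\bar a-r}(t)_{s-r}},
\]
summed over the $r$ for which all subscripts are non-negative. If $a\ge b$, this is \eqref{Weight}. If $a<b$, it becomes \eqref{Weight} after replacing $r$ by $r+b-a$. Finally,
\[
\sum_j\bar a_j(a_1+\cdots+a_j)=\sum_ia_i\rho'_i-\sum_{i\le j}a_ia_j=n(\rho)-n(\sigma)-\binom{k'}2 .
\]
This proves \eqref{Claim}.
\end{proof}

\subsection{Signs of the vertex weights}
For $0\le t<1$ every weight \eqref{Weight} is clearly positive. For negative $t$ we have the following.

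\begin{lemma}\label{Bounds}
There is a constant $C\ge1$ such that $C^{-1}\le w\le C$ for all $-2/3\le t<0$ and all non-singular vertices.
\end{lemma}

\begin{proof}[Proof of lemma \ref{Bounds}]
For $|t|\le2/3$ all the numbers $(t)_n$ lie between two absolute positive constants. This gives the upper bound, since $\sum_r(2/3)^{r^2}$ converges. For the lower bound it then suffices to show that $\sum_rT_r\ge T_0/8$.

If $d$ is odd, then $r(r+d)$ is always even and all the $T_r$ are positive. Let $d$ be even, so that $T_r$ has sign $(-1)^r$. For $r<\min(x,y,z)$ we have
\[
\frac{T_{r+1}}{T_r}=t^{2r+1+d}\,
\frac{(1-t^{x-r})(1-t^{y-r})(1-t^{z-r})}{(1-t^{r+1})(1-t^{r+1+d})}.
\]
Put $h=-t$ and take $r$ even. Both factors of the denominator exceed $1$. Also $0<1-t^n\le1+h$ for $n\ge1$, and $1-t^n\le1+h^3$ for $n\ge2$. Hence
\[
\left|\frac{T_{r+1}}{T_r}\right|\le
\begin{cases}
h^5(1+h)^3\le 4000/6561,& r\ge2,\\
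h^3(1+h)^2\le 200/243,& r=0,\ d\ge2,\\
h(1+h^3)\le 70/81,& r=0,\ d=0.
\end{cases}
\]
In the last case we used that the vertex is non-singular, so that one of $x,y,z$ is at least $2$. All three bounds are less than $7/8$. Grouping the sum as $(T_0+T_1)+(T_2+T_3)+\cdots$ completes the proof.
\end{proof}

The singular weight $1+t-t^2$ is positive for $-\tau<t<1$. So in this range each of the $c^\nu_{\la,\mu}$ terms of \eqref{Sum} is positive, and part (3) holds. At $t=-\tau$ the singular weight changes sign. To go further we have to combine different configurations.

\subsection{Removing singular vertices}
Place the vertex for step $i$ and site $j$ at the point $(i,j)$, where $1\le i\le\ell$ and $j\ge1$. Put its labels $b,\bar b,s,a,\bar a,s'$ on the edges leading to
\[
(i-1,j+1),\quad(i-1,j),\quad(i,j-1),\quad(i+1,j-1),\quad(i+1,j),\quad(i,j+1),
\]
respectively. These are the six neighbors of $(i,j)$ in a triangular lattice, listed in cyclic order. Distances below are graph distances in this lattice.

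By definition \ref{DefH}, neighboring vertices give the same label to their common edge. So a configuration is a labeling of edges by non-negative integers that satisfies \eqref{Conservation} at each vertex, together with the boundary conditions
\begin{gather*}
b_{1,j}=0,\qquad \bar b_{1,j}=m_j(\nu),\qquad a_{\ell,j+1}+\bar a_{\ell,j}=m_j(\mu),\\
s_{i,1}=0,\qquad a_{i,1}=0\ \text{ for }i<\ell,\qquad
s_{i,j}=m_{\ell+1-i}(\la)\ \text{ for large }j.
\end{gather*}
In particular, a singular vertex has $i,j\ge2$.

For $v=(i,j)$ with $i,j\ge2$, let $\Delta_v$ be the labeling equal to $-1$ on the six edges at $v$, to $+1$ on the six sides of the hexagon around $v$, and to $0$ elsewhere. If $i=\ell$, we omit the side lying in row $\ell+1$. Adding $\Delta_v$ is the inflation move for honeycombs of Knutson and Tao \cite{KT}. At a neighbor of $v$ it lowers one label and raises the two cyclically adjacent ones, which changes the three differences in \eqref{Conservation} by the same amount. So it preserves \eqref{Conservation}, and it also preserves the boundary conditions.

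A \emph{cluster} is a finite nonempty set $\Gamma$ of vertices with $i,j\ge2$ that is connected by steps of length at most $2$. Two clusters are \emph{compatible} if the distance between them is at least $3$. For each cluster fix a maximal subset $I(\Gamma)\subset\Gamma$ without two adjacent vertices, and put
\[
\Delta_\Gamma=\sum_{v\in I(\Gamma)}\Delta_v .
\]
Let $\overline\Gamma$ be the set of vertices at distance at most $1$ from $\Gamma$. Adding $\Delta_\Gamma$ affects only the vertices in $\overline\Gamma$, and these sets are disjoint for compatible clusters.

The singular vertices of a configuration $\omega'$ split uniquely into pairwise compatible clusters. Let $R(\omega')=\omega'+\sum\Delta_\Gamma$, summed over these clusters. Call a configuration \emph{regular} if it has no singular vertices. For a regular $\omega$, call a cluster $\Gamma$ \emph{admissible} if $\omega-\Delta_\Gamma$ is a configuration whose set of singular vertices is exactly $\Gamma$. There are finitely many admissible clusters, because singular vertices have $j\le\nu_1$.

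\begin{lemma}\label{Fibers}
The labeling $R(\omega')$ is always a regular configuration. For a regular $\omega$ and $-2/3\le t<0$ we have
\begin{equation}\label{Gas}
\sum_{R(\omega')=\omega}\wt(\omega')=\wt(\omega)\sum_{\mathcal F}\prod_{\Gamma\in\mathcal F}\zeta_\Gamma,
\qquad \zeta_\Gamma:=\frac{\wt(\omega-\Delta_\Gamma)}{\wt(\omega)},
\end{equation}
where $\mathcal F$ runs over the families of pairwise compatible admissible clusters.
\end{lemma}

\begin{proof}[Proof of lemma \ref{Fibers}]
Let $I$ be the union of the sets $I(\Gamma)$ over the clusters of $\omega'$. No two vertices of $I$ are adjacent. So an edge at $v\in I$ is changed only by $\Delta_v$, and its label drops from $1$ to $0$. No other label decreases, so $R(\omega')$ is a configuration. Every vertex in $I$ or adjacent to $I$ now has a zero label. By maximality these vertices include all the singular vertices of $\omega'$, and all other vertices are unchanged. So $R(\omega')$ is regular.

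Now let $\mathcal F$ be a family of pairwise compatible clusters, and put $\omega'=\omega-\sum_{\Gamma\in\mathcal F}\Delta_\Gamma$. At the vertices of $\overline\Gamma$, for $\Gamma\in\mathcal F$, it agrees with $\omega-\Delta_\Gamma$. At all remaining vertices it agrees with $\omega$. Hence $\omega'$ is a configuration with singular set $\bigcup_{\Gamma\in\mathcal F}\Gamma$ if and only if every $\Gamma\in\mathcal F$ is admissible. In that case $R(\omega')=\omega$ and $\wt(\omega')=\wt(\omega)\prod\zeta_\Gamma$. Each element of $R^{-1}(\omega)$ arises in this way from exactly one family of admissible clusters, namely its own clusters of singular vertices.
\end{proof}

We use the following form of the Koteck\'y-Preiss criterion \cite{KP}. Suppose that for every admissible $\Gamma$
\begin{equation}\label{KP}
\sum_{\Gamma'}|\zeta_{\Gamma'}|\,e^{|\Gamma'|}\le|\Gamma|,
\end{equation}
where $\Gamma'$ runs over the admissible clusters not compatible with $\Gamma$, including $\Gamma$ itself. Then $\sum_{\mathcal F}\prod_{\Gamma\in\mathcal F}\zeta_\Gamma\ne0$.

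\begin{proof}[Proof of part (3) of theorem \ref{Main}]
It remains to treat $-\tau-\varepsilon<t\le-\tau$, and we may assume $\tau+\varepsilon\le2/3$. Since $|\overline\Gamma|\le7|\Gamma|$, lemma \ref{Bounds} gives
\[
|\zeta_\Gamma|\le\alpha^{|\Gamma|},\qquad\text{where }\alpha=C^{14}\,|1+t-t^2|.
\]
There are $18$ lattice points at distance $1$ or $2$ from a given one. So at most $18^{2n}$ clusters of size $n$ contain a given vertex, as one sees by walking around a spanning tree. A cluster not compatible with $\Gamma$ must contain one of at most $19|\Gamma|$ vertices. Thus the left hand side of \eqref{KP} is at most
\[
19\,|\Gamma|\sum_{n\ge1}\left(18^2e\,\alpha\right)^n .
\]
Since $\alpha\to0$ as $t\to-\tau$, condition \eqref{KP} holds once $\varepsilon$ is small enough. The choice of $\varepsilon$ depends only on $C$.

Condition \eqref{KP} remains true when all the $\zeta_\Gamma$ are multiplied by a common factor in $[0,1]$. As this factor goes from $0$ to $1$, the sum over $\mathcal F$ is real, starts at $1$ and never vanishes. So it is positive. Also $\wt(\omega)>0$ for every regular $\omega$, by lemma \ref{Bounds}. Hence \eqref{Gas} is positive.

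Summing over the regular configurations gives $c^\nu_{\la,\mu}(0,t)\ge0$. By lemma \ref{Fibers} a regular configuration exists whenever any configuration does. So the inequality is strict exactly when $c^\nu_{\la,\mu}>0$.
\end{proof}

\end{document}
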